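# A short proof of the cyclicity theorem for fundamental modules of quantum affine $\mathfrak{gl}(M|N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Zhang gave a sufficient condition for a tensor product of fundamental $U_q(\widehat{\mathfrak{gl}}(M|N))$-modules to be of highest $\ell$-weight when the positive factors precede the negative ones. We prove his theorem from the definitions, using only linear algebra, and we remove the restriction on the order. The proof computes an eigenvalue of a singular functional twice, from the first tensor factor and from the last.

## 1. The theorem

Fix $M,N\ge1$, put $\kappa=M+N$, and let $q\in\mathbb C^\times$ not be a root of unity. Let $U=U_q(\widehat{\mathfrak{gl}}(M|N))$. Its modules $\mathbf V(c)$ and $\mathbf W(c)$, with bases $v_1,\dots,v_\kappa$ and $w_1,\dots,w_\kappa$, are recalled in §2. As in [Z2], the *fundamental modules* are, for $a\in\mathbb C^\times$,

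$$V^+_{r,a}=U\,v_\kappa^{\otimes r}\subset\bigotimes_{j=1}^r\mathbf V(aq^{-2j})\quad(1\le r\le M),\qquad V^-_{r,a}=U\,w_1^{\otimes r}\subset\bigotimes_{j=1}^r\mathbf W(aq^{2j})\quad(1\le r\le N).$$

Put $\Sigma(r,r')=\{q^{2l}: r'-\min(r,r')<l\le r'\}$. Call an ordered pair $(V^\sigma_{r,a},V^{\sigma'}_{r',a'})$ *resonant* in the following cases.

| $(\sigma,\sigma')$ | resonance |
|---|---|
| $(+,+)$ | $a'/a\in\Sigma(r,r')$ |
| $(-,-)$ | $a/a'\in\Sigma(r,r')$ |
| $(+,-)$ | $aq^{-2r}=a'q^2$ |
| $(-,+)$ | $a'=aq^{2(M-N+r+1)}$ |

**Theorem.** *Let $F_1,\dots,F_n$ be fundamental modules such that no pair $(F_i,F_j)$ with $i<j$ is resonant. Then $F_1\otimes\dots\otimes F_n$ is of highest $\ell$-weight: it is generated by the tensor product of the highest $\ell$-weight vectors.*

### Previous results

When all positive factors come first, the last row of the table does not occur. The Theorem is then exactly Zhang's main theorem [Z2, Theorem 6.1], and the first three rows give his conditions (C1)–(C3). His proof uses:

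- the Drinfeld realization and Weyl modules;
- restrictions to $\mathfrak{gl}(1|1)$, $\mathfrak{gl}(M-1|N)$ and $\mathfrak{gl}(M|N-1)$;
- results of Benkart–Kang–Kashiwara, and his earlier cyclicity theorem [Z1];
- a computation of denominators of $R$-matrices, needed to reorder the factors.

In [Z2, §8] he also treats three further cases: all negative factors first, $n=3$, and all $r_i=1$. He reduces the general case, with the same four conditions, to a question that he leaves open.

The method of restrictions and Weyl modules is applied to Kirillov–Reshetikhin modules in [Z3]. Kwon and Lee [KL] study polynomial modules by super duality. For the super Yangian, Futorny, Li and J. Zhang [FLZ] decide irreducibility for two evaluation modules, each covariant or essentially typical, and for any number of covariant ones. I know of no proof of Zhang's theorem for mixed products by a method other than his.

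For non-graded quantum affine algebras, the cyclicity theorem is due to Akasaka–Kashiwara, Chari, Kashiwara and Varagnolo–Vasserot [AK, C, K, VV]. Building on it, Hernandez [H] proved that pairwise cyclicity implies cyclicity for all finite-dimensional simple modules.

### What is new

The proof below uses none of the tools listed above and imports only definitions from [Z2]. It is an induction on $n$ in which the algebra never changes and the factors are never permuted. It also covers every order of the signs, which establishes the statement left conditional in [Z2, Remark 8.3]. The denominators computed in [Z2] are neither needed nor rederived.

Some ingredients are classical. Section 3 is a form of the fusion procedure [KRS]. The degeneration of an $R$-matrix to a permutation was applied to irreducibility questions in [NT]. Studying a singular vector through an extreme component and its eigenvalues is the method of Molev [M, §3]. The point here is to do this at both ends of the product. Comparing the two answers shows that the first and last factors of a minimal counterexample are resonant.

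## 2. Conventions

Indices run over $1,\dots,\kappa$. Put $|i|=0$ for $i\le M$ and $|i|=1$ for $i>M$, and set
$$d_i=(-1)^{|i|},\qquad q_i=q^{d_i},\qquad \theta_i=d_iq_i,\qquad e_{ij}=(-1)^{|i||j|},\qquad h=q-q^{-1}=\theta_i-\theta_i^{-1}.$$

The superalgebra $U$ is generated by the coefficients of series $s_{ij}(z),t_{ij}(z)$ of parity $|i|+|j|$. The only defining relation we need is
$$R_{23}(z,z')S_{12}(z)S_{13}(z')=S_{13}(z')S_{12}(z)R_{23}(z,z'),\tag{1}$$
where $S(z)=\sum s_{ij}(z)\otimes E_{ij}$ and
$$\begin{aligned}R(z,z')={}&\sum_i(zq_i-z'q_i^{-1})E_{ii}\otimes E_{ii}+(z-z')\sum_{i\ne j}E_{ii}\otimes E_{jj}\\&+h\sum_{i<j}\big(zd_i\,E_{ji}\otimes E_{ij}+z'd_j\,E_{ij}\otimes E_{ji}\big).\end{aligned}$$
The coproduct gives
$$s_{ij}(z)(x\otimes x')=\sum_k(-1)^{(|k|+|j|)(|i|+|k|+|x|)}s_{ik}(z)x\otimes s_{kj}(z)x'.$$
To remove these signs, put $L_{ij}=L_{ij}(z)=\Pi^{|j|}s_{ij}(z)$, where $\Pi x=(-1)^{|x|}x$. Then
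$$L_{ij}(x\otimes x')=\sum_kL_{ik}x\otimes L_{kj}x'.\tag{2}$$

In this notation the modules $\mathbf V(c)$ and $\mathbf W(c)$ of [Z2, Examples 1–2] are as follows. The vectors $v_k,w_k$ have parity $|k|$. Put $y=zc$, and let $y_{ij}=1$ for $i<j$ and $y_{ij}=y$ for $i>j$. For $i\ne j$,
$$\begin{aligned}
L_{ii}v_i&=(\theta_i-y\theta_i^{-1})v_i,& L_{ii}v_j&=e_{ij}(1-y)v_j,& L_{ij}v_k&=\delta_{jk}\,h\,y_{ij}\,v_i,\\
L_{ii}w_i&=(\theta_i^{-1}-y\theta_i)w_i,& L_{ii}w_j&=e_{ij}(1-y)w_j,& L_{ij}w_k&=-\delta_{ik}\,h\,y_{ij}\,w_j.
\end{aligned}\tag{3}$$
In particular, for all $i,j,k$,
$$L_{ij}v_k=h\,\delta_{jk}v_i,\qquad L_{ij}w_k=-h\,\delta_{ik}w_j\qquad\text{at }y=1.\tag{4}$$
On both modules, $t_{ij}(z)=-y^{-1}s_{ij}(z)$.

From now on, *module* means a submodule of a tensor product of such modules. On it the $L_{ij}$ are polynomials in $z$. Each $t_{ij}(z)$ is a scalar multiple of $s_{ij}(z)$, so the $t_{ij}(z)$ can be ignored.

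Give $v_k$ and $w_k$ the weights $\epsilon_k$ and $-\epsilon_k$ in $\mathbb Z^\kappa$. Every module is graded by weights, because $s_{ii}(0)$ acts on weight $\mu$ by $q_i^{\mu_i}$. Weight determines parity, and $L_{ij}$ has weight $\epsilon_i-\epsilon_j$.

For a module $X$, let $\mathfrak nX$ be the span of all $L_{ij}(z)x$ with $i>j$, $z\in\mathbb C$ and $x\in X$. Omitting finitely many $z$ does not change this span. A functional on $X$ is *singular* if it is supported on one weight space and vanishes on $\mathfrak nX$.

**Lemma 1.** *Let $X$ be a module.*

*(a) For fixed $z$, the common kernel $K$ of all the $L_{ij}(z)$ is a submodule.*

*(b) If $\varphi$ is singular, so is $\varphi L_{mm}(z)$ for all $m$ and $z$.*

*Proof.* In both statements we may replace $L$ by $s$.

(a) The right side of (1) kills $K\otimes\mathbb C^{M|N}\otimes\mathbb C^{M|N}$. The matrix $R(z,z')$ is invertible for generic $z'$, since its coefficient of $z'$ is triangular with nonzero diagonal. Hence $s_{ij}(z)s_{kl}(z')K=0$ for all $i,j,k,l$.

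(b) Let $R_{ik}$ be the coefficient of $E_{ii}\otimes E_{kk}$ in $R$. It is a nonzero polynomial. The coefficient of $E_{ij}\otimes E_{kl}$ in (1) has the form
$$R_{ik}\,s_{ij}(z)s_{kl}(z')\pm R_{jl}\,s_{kl}(z')s_{ij}(z)=(*)\,s_{kj}(z)s_{il}(z')+(*)\,s_{kj}(z')s_{il}(z),$$
with scalar coefficients $(*)$. So for $k>j$, we have $\varphi s_{ij}(z)s_{kl}(z')\equiv0$ if and only if $\varphi s_{kl}(z')s_{ij}(z)\equiv0$.

Let $a>b$. Then $a>m$ or $m>b$. Take $(i,j,k,l)=(m,m,a,b)$ or $(a,b,m,m)$ accordingly. Since $\varphi s_{ab}=0$, we get $\varphi s_{mm}(z)s_{ab}(z')\equiv0$. ∎

## 3. The fundamental modules

Let $F=V^\pm_{r,a}$. Define $\alpha$, $\lambda$ and $P_r$ according to the sign:
$$\begin{aligned}
(+):\quad&\alpha=aq^{-2r},&&\lambda=\epsilon_1+\dots+\epsilon_r,&&P_r=\{\mu\in\mathbb Z_{\ge0}^\kappa:\textstyle\sum\mu_i=r,\ \mu_i\le1\text{ for }i\le M\},\\
(-):\quad&\alpha=aq^{2},&&\lambda=-\epsilon_{\kappa-r+1}-\dots-\epsilon_\kappa,&&P_r=\{\mu\in\mathbb Z_{\le0}^\kappa:\textstyle\sum\mu_i=-r,\ \mu_i\ge-1\text{ for }i>M\}.
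\end{aligned}$$
Write $\langle c\rangle=1-z\alpha q^{2c}$ for $c\in\mathbb Z$. These polynomials are pairwise coprime. The symbol $\doteq$ means equality up to a nonzero constant. Let $Q_+$ be the set of sums of vectors $\epsilon_j-\epsilon_i$ with $j<i$, including $0$.

**Proposition 2.**

1. *$F$ has a basis $(u_\mu)_{\mu\in P_r}$, with $u_\mu$ of weight $\mu$.*
2. *On $F$, every $L_{ij}$ is divisible by $f=\langle1\rangle\cdots\langle r-1\rangle$. The quotient is constant for $i<j$, and is $z$ times a constant operator for $i>j$. Moreover $f^{-1}L_{ii}u_\mu\doteq\langle-d_i\mu_i\rangle u_\mu$.*
3. *For $\nu\in\mathbb Z^\kappa$, define square matrices $A=A^\nu$ and $B=B^\nu$ by*
$$f^{-1}L_{ij}u_{\nu-\epsilon_i}=A_{ij}u_{\nu-\epsilon_j},\qquad f^{-1}L_{ij}u_{\nu+\epsilon_j}=B_{ij}u_{\nu+\epsilon_i}.$$
*Their indices are the $k$ with $\nu-\epsilon_k\in P_r$ and with $\nu+\epsilon_k\in P_r$, respectively. If $F$ is positive, then $B$ has rank at most $1$ at the zero of $\langle0\rangle$, and $A$ has rank at most $1$ at the zero of $\langle-1\rangle$. If $F$ is negative, the same holds with $A$ and $B$ exchanged.*
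4. *$P_r\subset\lambda-Q_+$ and $F=\mathbb Cu_\lambda+\mathfrak nF$.*

*Proof.* **Two factors.** Consider $\mathbf V(cq^2)\otimes\mathbf V(c)$ and $\mathbf W(c)\otimes\mathbf W(cq^2)$ at $z=(cq^2)^{-1}$. By (2) and (4),
$$L_{ij}\sum x_{kl}\,v_k\otimes v_l=h\,v_i\otimes\sum x_{kl}L_{kj}v_l,\qquad L_{ij}\sum x_{kl}\,w_k\otimes w_l=-h\Big(\sum x_{kl}L_{il}w_k\Big)\otimes w_j.$$
The operators on the right are given by (3) with $y=q^{-2}$.

- In $\sum x_{kl}L_{kj}v_l$, the coefficient of $v_j$ is $(\theta_j-q^{-2}\theta_j^{-1})x_{jj}$. For $k\ne j$, that of $v_k$ is $h(e_{jk}q^{-1}x_{jk}+y_{kj}x_{kj})$.
- In $\sum x_{kl}L_{il}w_k$, the coefficient of $w_i$ is $(\theta_i^{-1}-q^{-2}\theta_i)x_{ii}$. For $k\ne i$, that of $w_k$ is $h(e_{ik}q^{-1}x_{ki}-y_{ik}x_{ik})$.

So the common kernel of the $L_{ij}$ is given by
$$\begin{aligned}(+):\quad&x_{ji}=-e_{ij}q\,x_{ij}\ \ (i<j),&&x_{ii}=0\ \ (i\le M),\\(-):\quad&x_{ji}=e_{ij}q\,x_{ij}\ \ (i<j),&&x_{ii}=0\ \ (i>M).\end{aligned}\tag{5}$$
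It is a submodule by Lemma 1(a).

**Part 1.** In the tensor product that defines $F$, let $E_r$ consist of the tensors satisfying (5) in every two adjacent positions. This makes sense for all $r\ge0$, and $E_r$ is an intersection of submodules. We prove all four parts for $E_r$, and show at the end that $E_r=F$.

By (5), the coefficient of any word equals the coefficient of its increasing rearrangement times one factor $\mp e_{ij}q$ per inversion. It is forced to vanish exactly when a letter $i\le M$ (for $+$) or $i>M$ (for $-$) is repeated. Thus $E_r$ has a basis $(u_\mu)_{\mu\in P_r}$, and every word of weight $\mu$ occurs in $u_\mu$ with nonzero coefficient.

**Part 2.** At the zero of each factor of $f$, all the $L_{kl}$ acting on a suitable adjacent pair of positions kill $E_r$. By (2), $f$ therefore divides $L_{ij}$ on $E_r$.

By (2) and (3), the matrix $(L_{ij})$ has degree at most $r$. Its constant term is upper triangular and its coefficient of $z^r$ is lower triangular. On weight $\mu$, their $i$-th diagonal entries are $\pm q_i^{\mu_i}$ and $\pm q_i^{-\mu_i}\prod_{m=0}^{r-1}(-\alpha q^{2m})$, with the same sign. Dividing by $f$ gives part 2.

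**Part 3.** Note that $f$ is nonzero at both points in question. In the positive case, write $u\in E_r$ as $\sum_j\partial_ju\otimes v_j$, with $\partial_ju\in E_{r-1}$. At the zero of $\langle0\rangle$ the last factor has $y=1$, so (4) gives
$$L_{ij}u=h\sum_kL_{ik}(\partial_ju)\otimes v_k.\tag{6}$$
The vectors $\partial_ju_{\nu+\epsilon_j}$ all lie in the weight space $(E_{r-1})_\nu$, which has dimension at most $1$. Hence the columns of $B$ are proportional.

Now append a last factor $\mathbf V(\alpha q^{-2})$. Then (6) holds on $E_{r+1}$ at the zero of $\langle-1\rangle$. The map $\partial_\kappa:E_{r+1}\to E_r$ is onto, since $\partial_\kappa u_{\mu+\epsilon_\kappa}\doteq u_\mu$. So at this point $\sum_kL_{ik}x\otimes v_k\in E_{r+1}$ for all $x\in E_r$. Taking $x=u_{\nu-\epsilon_i}$ shows that all the vectors $\sum_kA_{ik}u_{\nu-\epsilon_k}\otimes v_k$ lie in $(E_{r+1})_\nu$. Hence the rows of $A$ are proportional.

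In the negative case, write $u=\sum_iw_i\otimes\partial_iu$. Formula (6) becomes
$$L_{ij}u=-h\sum_kw_k\otimes L_{kj}(\partial_iu).$$
Since $\partial_iu_{\nu-\epsilon_i}\in(E_{r-1})_\nu$, the rows of $A$ are proportional at the zero of $\langle0\rangle$. Next prepend a factor $\mathbf W(\alpha q^{-2})$ and use that $\partial_1$ is onto. At the zero of $\langle-1\rangle$ this gives $\sum_kB_{kj}w_k\otimes u_{\nu+\epsilon_k}\in(E_{r+1})_\nu$, so the columns of $B$ are proportional.

**Part 4.** Suppose $i\ne j$ and that both $\mu$ and $\mu+\epsilon_i-\epsilon_j$ lie in $P_r$. Take $C=B^{\mu-\epsilon_j}$ in the positive case and $C=A^{\mu+\epsilon_i}$ in the negative case. By part 2, each of $C_{ii},C_{jj}$ is $\doteq\langle c\rangle$ for some $c\ne0$. By part 3, $C_{ij}C_{ji}=C_{ii}C_{jj}\ne0$ at the zero of $\langle0\rangle$. Therefore $L_{ij}u_\mu\not\equiv0$.

If $\mu\in P_r$ and $\mu\ne\lambda$, there are $j<i$ with $\mu_j<\lambda_j$ and $\mu_i>\lambda_i$. Then $\mu+\epsilon_j-\epsilon_i$ lies in $P_r$ and is closer to $\lambda$. Together with the previous paragraph, this proves part 4. It also shows that every $u_\mu$ generates $E_r$. Since $v_\kappa^{\otimes r}$, respectively $w_1^{\otimes r}$, is a weight vector of $E_r$, we conclude that $E_r=F$. ∎

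From now on we divide the $L_{ij}$ by $f$ on each fundamental module, and by the product of the $f$'s on a tensor product of fundamental modules. This preserves (2), the spaces $\mathfrak nX$ and Lemma 1(b).

For $J\subset\{1,\dots,\kappa\}$, put $\nu_J=\sum_{k\in J}\nu_k$ and $d_J=\sum_{k\in J}d_k$. Let $A_J$ and $B_J$ be the principal submatrices formed by those indices of $A$ and $B$ that lie in $J$.

**Lemma 3.** *Let $m$ be the size of the submatrix in question. Then:*

| | $\nu\in P_{r+1}$ | $\nu\in P_{r-1}$ |
|---|---|---|
| $F$ positive | $\det A_J\doteq\langle-1\rangle^{m-1}\langle\nu_J-1\rangle$ | $\det B_J\doteq\langle0\rangle^{m-1}\langle\nu_J-d_J\rangle$ |
| $F$ negative | $\det B_J\doteq\langle-1\rangle^{m-1}\langle-\nu_J-1\rangle$ | $\det A_J\doteq\langle0\rangle^{m-1}\langle d_J-\nu_J\rangle$ |

*Proof.* Let $C$ be the submatrix, with $C_{kk}\doteq\langle c_k\rangle$. It has rank at most $1$ at the zero of $\langle c\rangle$, where $c=-1$ in the left column and $c=0$ in the right column. So $\langle c\rangle^{m-1}$ divides $\det C$ when $m\geq1$.

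The constant and linear terms of $C$ are triangular. Hence $\det C$ has the same degree, constant term and leading coefficient as $\prod_kC_{kk}$. This determines its remaining root:
$$\det C\doteq\langle c\rangle^{m-1}\Big\langle c+\sum_k(c_k-c)\Big\rangle.$$
The formula also holds for $m=0$.

By Proposition 2(2), $c_k-c$ equals $\nu_k$ and $\nu_k-d_k$ in the two cases of the first row, and $-\nu_k$ and $d_k-\nu_k$ in those of the second. In each case this expression is $0$ when $k$ is not an index of the matrix. So we may sum over all of $J$. ∎

## 4. A singular functional is visible at both ends

For a tensor product $X$ of fundamental modules, let $\xi_X$ be the tensor product of the vectors $u_\lambda$. By Proposition 2(4), it spans the highest weight space. Thus it is a highest $\ell$-weight vector:
$$L_{ij}\xi_X=0\quad(i<j),\qquad L_{ii}\xi_X=\ell_i^X(z)\,\xi_X.$$
The polynomials $\ell_i^X$ are nonzero and, by (2), multiplicative in $X$.

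Call $X$ *cyclic* if $X=\mathbb C\xi_X+\mathfrak nX$. Define the *depth* of a weight $\mu$ to be $\sum_i i\mu_i$. Then $L_{ij}$ raises depth by $i-j$, and $\xi_X$ spans the part of least depth. By induction on depth, a cyclic $X$ is generated by $\xi_X$.

**Lemma 4.** *Let $X$ be cyclic and $F$ fundamental. A singular functional on $F\otimes X$ that vanishes on $F\otimes\xi_X$ is zero. So is a singular functional on $X\otimes F$ that vanishes on $\xi_X\otimes F$.*

*Proof.* Let $\varphi$ be such a functional on $F\otimes X$, and let $X_D$ be the part of $X$ of depth $D$. We show that $\varphi(F\otimes X_D)=0$ by induction on $D$. At the least depth this is the hypothesis. For larger $D$, the space $X_D$ is spanned by vectors $L_{kj}x$ with $k>j$ and $x$ of depth less than $D$.

Fix such $x$ and $j$. For $k\le j$, the vector $L_{kj}x$ has depth less than $D$. So for all $i>j$ and $u\in F$, induction gives
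$$0=\varphi\big(L_{ij}(u\otimes x)\big)=\sum_{k>j}\varphi(L_{ik}u\otimes L_{kj}x).$$
The endomorphism $(u^i)_{i>j}\mapsto\big(\sum_{i>j}L_{ik}u^i\big)_{k>j}$ of $F^{\oplus(\kappa-j)}$ is triangular with invertible diagonal at $z=0$. It is therefore onto for generic $z$. Putting $u=u^i$ and summing over $i$, we obtain $\varphi(F\otimes L_{kj}x)=0$ for every $k>j$.

For $X\otimes F$, fix $x$ and $i$ instead. For all $j<i$ we get $\sum_{k<i}\varphi(L_{ik}x\otimes L_{kj}u)=0$. The block $(L_{kj})_{k,j<i}$ is generically invertible for the same reason, so $\varphi(L_{ik}x\otimes F)=0$ for every $k<i$. ∎

## 5. Proof of the Theorem

We show by induction on $n$ that $Y=F_1\otimes\dots\otimes F_n$ is cyclic. For $n=1$ this is Proposition 2(4). For $n\ge2$, write
$$Y=F\otimes X=X'\otimes F',\qquad F=F_1,\quad F'=F_n.$$
By induction, $X$ and $X'$ are cyclic. Primes mark the data attached to $F'$; for example $\langle c\rangle'=1-z\alpha'q^{2c}$. Suppose that $Y$ is not cyclic. We show that $(F,F')$ is resonant.

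### Step 1. An eigenfunctional

There is a nonzero singular functional $\varphi$ on $Y$, supported on a weight $\mathrm{wt}(\xi_Y)-\beta$ with $0\ne\beta\in Q_+$. By Lemma 4, $\mu=\lambda-\beta$ is a weight of $F$, $\mu'=\lambda'-\beta$ is a weight of $F'$, and
$$\varphi(u_\mu\otimes\xi_X)\ne0,\qquad\varphi(\xi_{X'}\otimes u'_{\mu'})\ne0.$$
By the same lemma, a singular functional supported on this weight is determined by its value at $u_\mu\otimes\xi_X$. Lemma 1(b) therefore gives rational functions $\chi_i(z)$ such that
$$\varphi L_{ii}=\chi_i\,\ell_i^Y\varphi.$$

Let $p$ be the smallest and $t$ the largest index at which $\beta$ is nonzero. Then $\beta_p>0>\beta_t$. We compute each of $\chi_p$ and $\chi_t$ from both ends.

### Step 2. Two formulas for each eigenvalue

We claim that, with $A=A^{\mu+\epsilon_p}$ for $F$ and $B'=B^{\mu'-\epsilon_t}$ for $F'$,
$$\frac{\langle-d_p\mu'_p\rangle'}{\langle-d_p\lambda'_p\rangle'}\doteq\chi_p=\frac{\det A_{\ge p}}{\ell_p^F\,\det A_{>p}},\qquad\quad\frac{\langle-d_t\mu_t\rangle}{\langle-d_t\lambda_t\rangle}\doteq\chi_t=\frac{\det B'_{\le t}}{\ell_t^{F'}\det B'_{<t}}.\tag{7}$$

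Consider
$$L_{pp}(\xi_{X'}\otimes u'_{\mu'})=\sum_kL_{pk}\xi_{X'}\otimes L_{kp}u'_{\mu'}.$$
The terms with $k>p$ vanish because $L_{pk}\xi_{X'}=0$. Those with $k<p$ vanish because $\beta-\epsilon_k+\epsilon_p\notin Q_+$. Applying $\varphi$ to the remaining term gives the first formula for $\chi_p$.

In the same way, only the term $L_{tt}u_\mu\otimes L_{tt}\xi_X$ survives in $L_{tt}(u_\mu\otimes\xi_X)$, since $\beta-\epsilon_t+\epsilon_k\notin Q_+$ for $k>t$. This gives the first formula for $\chi_t$.

Now put $\nu=\mu+\epsilon_p$ and scale $\varphi$ so that $\varphi(u_\mu\otimes\xi_X)=1$. For the indices $k\ge p$ of $A$, let $x_k=\varphi(u_{\nu-\epsilon_k}\otimes L_{kp}\xi_X)$. Then $x_p=\ell_p^X$. For the indices $i\ge p$ of $A$, formula (2) and the singularity of $\varphi$ give
$$\sum_{k\ge p}A_{ik}x_k=\varphi\big(L_{ip}(u_{\nu-\epsilon_i}\otimes\xi_X)\big)=\delta_{ip}\,\chi_p\,\ell_p^F\ell_p^X.$$
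The principal minors of $A$ are nonzero at $z=0$. Cramer's rule for $x_p$ gives the second formula for $\chi_p$.

Likewise, put $\nu'=\mu'-\epsilon_t$, scale $\varphi$ so that $\varphi(\xi_{X'}\otimes u'_{\mu'})=1$, and let $x'_k=\varphi(L_{tk}\xi_{X'}\otimes u'_{\nu'+\epsilon_k})$. Then $x'_t=\ell_t^{X'}$, and for the indices $j\le t$ of $B'$,
$$\sum_{k\le t}x'_kB'_{kj}=\varphi\big(L_{tj}(\xi_{X'}\otimes u'_{\nu'+\epsilon_j})\big)=\delta_{jt}\,\chi_t\,\ell_t^{X'}\ell_t^{F'}.$$
Cramer's rule completes the proof of (7).

### Step 3. Evaluation

*Suppose that at least one of $F,F'$ is positive.* The weights of a positive module have nonnegative coordinates. Hence $p\le r$ if $F$ is positive, and $p\le r'$ if $F'$ is positive. In either case $p\le M$ and $\beta_p=1$.

- If $F$ is positive, then $\nu\in P_{r+1}$, $\nu_1=\dots=\nu_p=1$ and $\ell_p^F\doteq\langle-1\rangle$.
- If $F$ is negative, then $\nu\in P_{r-1}$, $\nu_1=\dots=\nu_p=0$ and $\ell_p^F\doteq\langle0\rangle$.

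Since $d_{>p}=M-N-p$, Lemma 3 and (7) give
$$\chi_p\doteq\frac{\langle b\rangle}{\langle b-1\rangle}\doteq\frac{\langle b'\rangle'}{\langle b'-1\rangle'},\qquad b=\begin{cases}r-p+1&F\text{ positive},\\M-N+r-p&F\text{ negative},\end{cases}\qquad b'=\begin{cases}0&F'\text{ positive},\\1&F'\text{ negative}.\end{cases}$$
Comparing zeros,
$$\alpha q^{2b}=\alpha'q^{2b'}.\tag{8}$$

*Suppose that at least one of $F,F'$ is negative.* Put $\bar t=\kappa+1-t$. The weights of a negative module have nonpositive coordinates. Hence $\bar t\le r$ if $F$ is negative, and $\bar t\le r'$ if $F'$ is negative. In either case $t>M$ and $\beta_t=-1$.

- If $F'$ is negative, then $\nu'\in P'_{r'+1}$, $\nu'_t=\dots=\nu'_\kappa=-1$ and $\ell_t^{F'}\doteq\langle-1\rangle'$.
- If $F'$ is positive, then $\nu'\in P'_{r'-1}$, $\nu'_t=\dots=\nu'_\kappa=0$ and $\ell_t^{F'}\doteq\langle0\rangle'$.

Since $d_{<t}=M-N+\bar t$, we get
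$$\chi_t\doteq\frac{\langle c\rangle}{\langle c-1\rangle}\doteq\frac{\langle c'\rangle'}{\langle c'-1\rangle'},\qquad c=\begin{cases}0&F\text{ negative},\\1&F\text{ positive},\end{cases}\qquad c'=\begin{cases}r'-\bar t+1&F'\text{ negative},\\N-M+r'-\bar t&F'\text{ positive}.\end{cases}$$
Comparing zeros,
$$\alpha q^{2c}=\alpha'q^{2c'}.\tag{9}$$

### Step 4. The four cases

**$(+,+)$.** By (8), $\alpha'=\alpha q^{2(r-p+1)}$, that is, $a'/a=q^{2(r'-p+1)}$. Since $1\le p\le\min(r,r')$, this lies in $\Sigma(r,r')$.

**$(-,-)$.** By (9), $a/a'=q^{2(r'-\bar t+1)}$. Since $1\le\bar t\le\min(r,r')$, this lies in $\Sigma(r,r')$.

**$(+,-)$.** By (8) and (9),
$$\alpha'/\alpha=q^{2(r-p)}=q^{2(\bar t-r')}.$$
As $q$ is not a root of unity, $p+\bar t=r+r'$. Since $p\le r$ and $\bar t\le r'$, we have $p=r$. Thus $\alpha=\alpha'$, that is, $aq^{-2r}=a'q^2$.

**$(-,+)$.** By (8) and (9),
$$\alpha'/\alpha=q^{2(M-N+r-p)}=q^{2(M-N+\bar t-r')},$$
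so again $p+\bar t=r+r'$. Since $p\le r'$ and $\bar t\le r$, we have $p=r'$. Thus $\alpha'/\alpha=q^{2(M-N+r-r')}$, that is, $a'=aq^{2(M-N+r+1)}$.

In every case $(F_1,F_n)$ is resonant, contrary to the hypothesis. So $Y$ is cyclic, and it is generated by the highest $\ell$-weight vector $\xi_Y$. ∎

## References

[AK] T. Akasaka, M. Kashiwara, *Finite-dimensional representations of quantum affine algebras*, Publ. RIMS 33 (1997); arXiv:q-alg/9703028.

[C] V. Chari, *Braid group actions and tensor products*, IMRN (2002); arXiv:math/0106241.

[FLZ] V. Futorny, Z. Li, J. Zhang, *Irreducibility of the tensor product of Yangian $\mathrm Y(\mathfrak{gl}_{m|n})$ evaluation modules*, arXiv:2607.24334.

[H] D. Hernandez, *Cyclicity and R-matrices*, Selecta Math. 25 (2019); arXiv:1710.05756.

[K] M. Kashiwara, *On level-zero representations of quantized affine algebras*, Duke Math. J. 112 (2002).

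[KL] J.-H. Kwon, S.-M. Lee, *Super duality for quantum affine algebras of type A*, arXiv:2010.06508.

[KRS] P. Kulish, N. Reshetikhin, E. Sklyanin, *Yang–Baxter equation and representation theory I*, Lett. Math. Phys. 5 (1981).

[M] A. Molev, *Irreducibility criterion for tensor products of Yangian evaluation modules*, Duke Math. J. 112 (2002); arXiv:math/0009183.

[NT] M. Nazarov, V. Tarasov, *On irreducibility of tensor products of Yangian modules associated with skew Young diagrams*, Duke Math. J. 112 (2002).

[VV] M. Varagnolo, E. Vasserot, *Standard modules of quantum affine algebras*, Duke Math. J. 111 (2002).

[Z1] H. Zhang, *RTT realization of quantum affine superalgebras and tensor products*, IMRN (2016); arXiv:1407.7001.

[Z2] H. Zhang, *Fundamental representations of quantum affine superalgebras and R-matrices*, Transform. Groups 22 (2017); arXiv:1506.06093.

[Z3] H. Zhang, *Length-two representations of quantum affine superalgebras and Baxter operators*, Comm. Math. Phys. 358 (2018); arXiv:1612.09476.
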